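\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{claim}{Claim}
\newtheorem*{hbe}{Hansen-Bonnice-Edelstein Theorem}
\newtheorem*{gconj}{Geelen's Conjecture}
\newtheorem*{bsg}{Balog-Szemer\'edi-Gowers Theorem}
\newtheorem*{hsw}{Huh-Schr\"oter-Wang Inequality}
\newtheorem*{ruzsa}{Ruzsa's Theorem}
\newtheorem*{dhj}{Geometric Density Hales-Jewett Theorem}

\newcommand{\del}{\setminus}
\newcommand{\con}{/}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Unavoidable Flats over Arbitrary Fields]{Unavoidable Flats in Matroids Representable over Arbitrary Fields}
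\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geelen conjectured that every matroid with girth at least five and sufficiently high rank has a rank-$k$ independent flat. We prove this for all representable matroids, with a rank bound that is polynomial in $k$ and does not depend on the field. More generally, a simple representable matroid with high rank and no rank-$k$ independent flat has a rank-$(m+1)$ flat with at least $2^m$ points. We also prove that, when the size of each flat is bounded by an arbitrary function of its rank, a simple representable matroid with high rank has a rank-$k$ flat that is independent, an affine geometry, or a projective geometry.
\end{abstract}

\maketitle

\sloppy

\section{Introduction}

The Sylvester-Gallai Theorem finds a two-point line in any finite non-collinear set of points in the real plane. Work of Hansen~\cite{Hansen} and of Bonnice and Edelstein~\cite{BoEd} gives the following version in higher rank.

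\begin{hbe}
For $k\ge 2$, each simple real-representable matroid with rank at least $2k-1$ has a rank-$k$ independent flat.
\end{hbe}

With a larger bound on the rank, the same is true over the complex numbers~\cite{BDWY,DSW}. It is false in positive characteristic, because of finite affine and projective geometries. Geelen and Kroeker~\cite{GK} showed that these are the only obstructions over a fixed prime field, and Geelen, Kroeker and Nelson extended this to a fixed finite field.

\begin{theorem}[\cite{GKN}]\label{gkn}
Let $\bK$ be a finite field and let $k\ge 1$. Every simple $\bK$-representable matroid whose rank is sufficiently large in terms of $|\bK|$ and $k$ has a rank-$k$ flat that is independent, or is an affine or projective geometry over a subfield of $\bK$.
\end{theorem}

Affine and projective geometries with rank at least three have circuits of size at most four. Geelen proposed that forbidding such circuits is enough to restore the Sylvester-Gallai phenomenon; see~\cite[Section 5.3]{Ge}.

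\begin{gconj}
For each $k\ge 1$, every matroid with girth at least five and sufficiently high rank has a rank-$k$ independent flat.
\end{gconj}

Ge~\cite{Ge} recently extended Theorem~\ref{gkn} to matroids that exclude a fixed uniform minor, which proves the conjecture for those matroids. For $\GF(q)$-representable matroids all of these results need the rank to be large in terms of $q$, so they do not apply when the field is large compared with the rank. In this paper we remove the dependence on the field.

We call a matroid \emph{representable} if it is representable over some field. An \emph{$m$-cube} in a vector space is a set of $2^m$ distinct vectors of the form $\{v_0+\sum_{i\in I}v_i : I\subseteq\{1,\ldots,m\}\}$. An $m$-cube in a represented matroid is a set of $2^m$ distinct points whose vectors can be scaled to form an $m$-cube. Our main result is as follows.

\begin{theorem}\label{main}
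There is an absolute constant $c$ such that, for every field $\bF$ and all integers $k\ge 2$ and $m\ge 1$, each simple $\bF$-represented matroid with rank at least $c\,2^mk^{82}$ has either a rank-$k$ independent flat or an $m$-cube.
\end{theorem}

We have not tried to optimize the exponent. A $2$-cube consists of four coplanar points, so Geelen's Conjecture holds for representable matroids, with a polynomial bound.

\begin{corollary}\label{girth}
For $k\ge 2$, every representable matroid with girth at least five and rank at least $4c\,k^{82}$ has a rank-$k$ independent flat.
\end{corollary}

In general an $m$-cube has rank at most $m+1$, which gives the following.

\begin{corollary}\label{dense}
For $k\ge 2$ and $m\ge 1$, every simple representable matroid with rank at least $c\,2^mk^{82}$ has either a rank-$k$ independent flat or a rank-$(m+1)$ flat with at least $2^m$ points.
\end{corollary}

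For $k\ge 3$, binary affine geometries show that the girth in Corollary~\ref{girth} cannot be lowered and that the number of points in Corollary~\ref{dense} cannot be raised.

Our second result gives the three outcomes of Theorem~\ref{gkn} without fixing the field. For a function $f$, a matroid is \emph{$f$-bounded} if, for each $j$, its rank-$j$ flats have at most $f(j)$ points.

\begin{theorem}\label{bounded}
For every function $f:\mathbb{N}\to\mathbb{N}$ and integer $k\ge 2$ there is an integer $N_f(k)$ such that each simple $f$-bounded representable matroid $M$ with $r(M)\ge N_f(k)$ has a rank-$k$ flat $F$ that is independent, or for which $M|F$ is isomorphic to $\AG(k-1,q)$ or $\PG(k-1,q)$ for some prime power $q$.
\end{theorem}

The function $f$ may grow arbitrarily fast. Moreover, the hypothesis excludes no representable minor, even for $f(j)=2j$, as one sees by replacing each element of a matroid with three elements in series. Since $q\le f(2)$ in Theorem~\ref{bounded}, the Ramsey theorems of Graham, Leeb and Rothschild~\cite{GLR} for affine and projective geometries give the following.

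\begin{corollary}
Let $f:\mathbb{N}\to\mathbb{N}$ and let $k,t\ge 1$. If a simple $f$-bounded representable matroid has sufficiently high rank in terms of $f$, $k$ and $t$, then each $t$-colouring of its points has a monochromatic rank-$k$ flat.
\end{corollary}

Two problems are not settled here. Our methods say nothing about Geelen's Conjecture for non-representable matroids. It is also conjectured that Theorem~\ref{bounded} holds, for all simple matroids, with only a bound on the lengths of lines (see~\cite[Conjecture 1.2]{Ge}); we do not prove this even in the representable case.

Both theorems rest on a result about cross-ratios, proved in Section~2. Roughly, it says that if $n$ points are not concentrated in a flat of low rank, then the cross-ratios on a typical line lie in a subfield of order at most $n^{\eps}$. In Section~3 we use this to scale the points so that they satisfy one linear equation many times, and then we find a cube by additive combinatorics. Bhattacharyya, Dvir, Saraf and Shpilka~\cite{BDSS} used rescaling and additive combinatorics in this way over a fixed finite field, where there are few coefficients to begin with. We prove Theorem~\ref{bounded} in Section~4.

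\section{Cross-Ratios on Typical Lines}

We regard a simple $\bF$-represented matroid as a finite set of points in a projective space over $\bF$, and we use the same symbol for a point and for a fixed vector representing it. Lines and flats are always those of the matroid. Contractions are given the quotient representation.

Four distinct collinear points, in a given order, can be represented by vectors $a$, $b$, $a+b$ and $a+\lambda b$ for a unique $\lambda\in\bF\del\{0,1\}$, which is their \emph{cross-ratio}. The subfield generated by $\lambda$ does not depend on the order. For a real number $Q\ge 2$, let $\bF_{\le Q}$ denote the union of the subfields of $\bF$ with at most $Q$ elements. This set may be empty, and $|\bF_{\le Q}|\le 2Q$. A set of four collinear points is \emph{$Q$-bad} if its cross-ratio is not in $\bF_{\le Q}$, and a line is \emph{$Q$-bad} if it contains such a set.

We bound the rank of a matroid with many bad lines by the polynomial method with multiplicities; see~\cite{DKSS}. The maps that we count are a variant of the derivations of a multiarrangement, introduced by Ziegler~\cite{Ziegler}. Our first lemma describes what happens on one line. In characteristic zero it is close to Abe's bound~\cite{Abe} on the exponents of a rank-$2$ multiarrangement. The device of extracting the largest power of the characteristic comes from R\'edei's theory of lacunary polynomials~\cite{Redei}.

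\begin{lemma}\label{local}
Let $L$ be a set of $s\ge 4$ pairwise non-parallel linear forms in $x$ and $y$ over an algebraically closed field, and let $\phi$ be a linear map from the linear forms to the forms of degree $e$. Let $m\ge 1$. Suppose that $u^m$ divides $\phi(u)$ for every $u\in L$, and that $u^{m+1}$ divides $\phi(u)$ for exactly $a$ members of $L$, where $a<s$. Then either
\begin{itemize}
\item[(i)] $e-m\ge (s-1)/3$, or
\item[(ii)] $e-m\ge a$, the integer $m$ is $1$ or a power of the characteristic, and each cross-ratio $\lambda$ of $L$ satisfies $\lambda^m=\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $s\ge 4$, outcome (i) holds whenever $e-m\ge (s-2)/2$. Choose $v\in L$ such that $v^{m+1}$ does not divide $\phi(v)$. Write $\phi=G\psi$, where $G$ is the greatest common divisor of $\phi(x)$ and $\phi(y)$, and let $e_0=e-\deg G$. If $e_0=0$, then $\psi(u)$ is a non-zero constant for all but at most one $u\in L$. In that case $e\ge (s-1)m$ and (i) holds. So we may assume that $e_0\ge 1$.

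Let $g$ be the map $(\psi(x):\psi(y))$ from the projective line to itself. Write $\psi(x)=A^q$ and $\psi(y)=B^q$, where $q$ is a power of the characteristic and is as large as possible; in characteristic zero take $q=1$. Then $(A:B)$ is a separable map of degree $e_0/q$. For $u\in L$, let $P_u$ be the zero of $u$. The form $\psi(u)$ is the $q$th power of a non-zero linear combination of $A$ and $B$. Its order of vanishing at $P_u$ is therefore $qk_u$, where $k_u=0$ if $g(P_u)\ne P_u$, and otherwise $k_u$ is the ramification index of $(A:B)$ at $P_u$. By the Riemann-Hurwitz formula,
\begin{equation}\label{rh}
\sum_{u\in L}(k_u-1)\le 2e_0/q-2.
\end{equation}
Let $\gamma_u$ be the order of $G$ at $P_u$. Then $\gamma_u+qk_u\ge m$ for each $u\in L$, with equality for $u=v$. Also, if $g$ is not the identity, then it has at most $e_0+1$ fixed points.

{\flushleft \textbf{Case 1.} $m>q$.}

Summing over $L$ and using~\eqref{rh} gives $sm\le \deg G+2e_0+q(s-2)\le 2e+q(s-2)$. Hence $2(e-m)\ge (s-2)(m-q)\ge s-2$.

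{\flushleft \textbf{Case 2.} $m<q$.}

Here $k_v=0$ and $\gamma_v=m$, and $g$ is not the identity since $q>1$. At least $s-e_0-2$ members $u\ne v$ of $L$ have $k_u=0$, and so have $\gamma_u\ge 1$. Thus $\deg G\ge m+s-e_0-2$, and $e-m\ge s-2$.

{\flushleft \textbf{Case 3.} $m=q$.}

Suppose first that $g$ is not the identity and $e\ge 2q$. Each $P_u$ is a fixed point of $g$ or a zero of $G$, so $s\le e+1$, and $e-m\ge e/2\ge (s-1)/2$.

Otherwise $e_0=q$ and $k_u=1$ for every $u\in L$. This is clear if $g$ is the identity, and if $e<2q$ it holds because $\deg G<q$. Thus $e-m=\deg G\ge a$. The map $g$ is a projective transformation followed by the $q$th power map, so it changes each cross-ratio $\lambda$ to $\lambda^q$. It also fixes every $P_u$. Since $u\mapsto P_u$ preserves cross-ratios, (ii) holds.
\end{proof}

The next lemma is the key step. Over the complex numbers it follows from the fractional Sylvester-Gallai theorem of Dvir, Saraf and Wigderson~\cite{DSW}. Taking $M=\PG(r-1,q)$ and $Q=q-1$ shows that the linear dependence on $\tau$ is necessary.

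\begin{lemma}\label{key}
Let $Q\ge 2$, $\tau\ge 1$ and $\delta>0$, and let $M$ be a simple $\bF$-represented matroid with $n\le Q^\tau$ points. If each point is joined to at least $\delta n$ other points by $Q$-bad lines, then $r(M)\le 30\tau/\delta$.
\end{lemma}

\begin{proof}
We may assume that $n\ge 1$ and that $\bF$ is algebraically closed. Let $V$ be the span of the points. Choose a linear map $v\mapsto\ell_v$ from $V$ to the linear forms in three variables, such that independent sets of at most three points have independent images. Let $d=\lfloor\delta n/6\rfloor$, and let $\Theta$ be the space of linear maps from $V$ to the forms of degree $d$ in these variables. Thus $\dim\Theta=r(M)\binom{d+2}{2}$.

Fix an ordering of the points. For $0\le m\le d$ and a point $v$, let $\Theta(m,v)$ consist of those $\theta\in\Theta$ such that $\theta(u)$ is divisible by $\ell_u^m$ for every point $u$, and by $\ell_u^{m+1}$ for every point $u<v$. Send $\theta\in\Theta(m,v)$ to the restriction of $\theta(v)/\ell_v^m$ to the line $\ell_v=0$, which is a binary form of degree $d-m$. Let $H(m,v)$ be the image of this map. In the lexicographic order of the pairs $(m,v)$, the first of the spaces $\Theta(m,v)$ is $\Theta$, the kernel of each map is the next space, and the last kernel is zero. Hence
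\begin{equation}\label{filtration}
r(M)\binom{d+2}{2}=\sum_{m,v}\dim H(m,v).
\end{equation}
The terms with $m=0$ contribute at most $n(d+1)$.

Suppose that $m\ge 1$ and that $\theta\in\Theta(m,v)$ has a non-zero image $h$. For each $Q$-bad line $L$ through $v$, the forms $\ell_u$ with $u\in L$ have a common zero $P_L$ in the projective plane. Distinct lines $L$ give distinct points on the line $\ell_v=0$. Choose coordinates with $P_L=(0:0:1)$, which identifies the span of $L$ with the linear forms in $x$ and $y$. On this span write $\theta=\sum_e z^{d-e}\phi_e$, where the values of $\phi_e$ are forms of degree $e$ in $x$ and $y$. A power of $\ell_u$, for $u\in L$, divides $\theta(u)$ if and only if it divides every $\phi_e(u)$. So the order $o_L$ of $h$ at $P_L$ is $e-m$, where $e$ is least such that $\ell_v^{m+1}$ does not divide $\phi_e(v)$. We apply Lemma~\ref{local} to this $\phi_e$. Note that $\sum_L o_L\le d-m<d$.

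Let $b(v)\ge\delta n$ be the number of points joined to $v$ by $Q$-bad lines, and let $a(v)$ be the number of these that precede $v$. In either outcome of Lemma~\ref{local}, at most $3o_L$ points of $L$ precede $v$. Therefore
\begin{equation}\label{early}
a(v)<3d.
\end{equation}
The lines for which (i) holds account for fewer than $3d\le b(v)/2$ of the $b(v)$ points, so the lines for which (ii) holds account for at least half of them. If (ii) holds for $L$ with $m>1$, then the cross-ratios of $L$ generate a finite field of order greater than $Q$, and $m$ is a power of that order. Since $m\le Q^\tau$, a given line $L$ permits at most $\tau$ such values of $m$. By double counting, for each $v$ there are at most $2\tau$ values $m>1$ with $H(m,v)\ne 0$.

In a random ordering, $a(v)$ is uniformly distributed on $\{0,\ldots,b(v)\}$. So we may choose the ordering such that at most $3d/\delta$ points satisfy~\eqref{early}. Since $\dim H(m,v)\le d$ for $m\ge 1$, equation~\eqref{filtration} gives
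$$r(M)\binom{d+2}{2}\le n(d+1)+(2\tau+1)\frac{3d^2}{\delta}.$$
Hence $r(M)\le 2n/(d+2)+6(2\tau+1)/\delta\le (18+12\tau)/\delta\le 30\tau/\delta$.
\end{proof}

We will apply Lemma~\ref{key} in contractions, where the parallel classes may have very different sizes, so we need a weighted version. For a measure $\mu$ on the points and a four-element subset $X$ of a line $L$, let
$$\omega_\mu(X)=\mu(L)^{-2}\prod_{x\in X}\mu(x),$$
which is taken to be zero if $\mu(L)=0$. For distinct points $x$ and $y$ we have
\begin{equation}\label{pair}
\sum_{X\supseteq\{x,y\}}\omega_\mu(X)\le\mu(x)\mu(y).
\end{equation}

\begin{lemma}\label{weighted}
Let $Q\ge 2$, $\tau\ge 1$ and $\gamma>0$, and let $\mu$ be a probability measure on a simple $\bF$-represented matroid $M$ with at most $Q^\tau$ points. If the sum of $\omega_\mu(X)$ over the $Q$-bad four-element sets $X$ is at least $\gamma$, then $M$ has a flat $F$ with $r(F)\le 1440\tau/\gamma^2$ and $\mu(F)\ge\gamma^2/48$.
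\end{lemma}

\begin{proof}
We may assume that each point has positive measure. Order the points so that $\mu$ is non-decreasing. Say that a point $y$ \emph{splits} a bad set $\{x_1<x_2<x_3<x_4\}$ if $x_2\le y<x_3$. For each $x_3$, the points $x_2<x_3$ with $\mu(\{y:x_2\le y<x_3\})<\gamma/2$ have total measure less than $\gamma/2$. So, by~\eqref{pair}, bad sets with total weight at least $\gamma/2$ are each split by a $\mu$-random point with probability at least $\gamma/2$. We can therefore fix $y$ such that the family $\mathcal X$ of bad sets split by $y$ has total weight at least $\gamma^2/4$.

Let $w=\mu(y)$. Call a point $x$ \emph{light} if $x\le y$, and \emph{heavy} otherwise. Define a random measure $\mu'$ as follows. Heavy points keep their measure. Independently, each light point $x$ is given measure $w$ with probability $\mu(x)/w$, and is otherwise discarded. Consider a set $X\in\mathcal X$ on a line $L$. Given that the two light points of $X$ are kept, the expectation of $\mu'(L)$ is at most $\mu(L)+2w$. This is at most $2\mu(L)$, since $X$ has two heavy points. By Jensen's inequality, the expectation of $\omega_{\mu'}(X)$ is at least $\omega_\mu(X)/4$. The total mass $T$ of $\mu'$ has mean $1$ and variance at most $w\le 1$. So, with $\beta=\gamma^2/48$, we can fix an outcome in which
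$$\sum_{X\in\mathcal X}\omega_{\mu'}(X)\ge\beta(1+T^2).$$

Let $T^*=\max\{1,T\}$. Starting from the points that were kept, repeatedly delete a point $x$ if the remaining members of $\mathcal X$ that contain it have total $\omega_{\mu'}$-weight less than $\beta T^*\mu'(x)$. We lose weight at most $\beta T^*T<\beta(1+T^2)$, so a non-empty set $S$ of points remains.

Let $x\in S$. Each member of $\mathcal X$ that contains $x$ has both a light point and a heavy point different from $x$. Apply~\eqref{pair} to $\mu'$. Among the points joined to $x$ by $Q$-bad lines of $M|S$, we see that the light ones and the heavy ones each have $\mu'$-measure at least $\beta T^*$. The heavy ones show that $\mu(S)\ge\beta$. The light ones number at least $\beta T^*/w\ge\beta|S|$, since $|S|\le T/w$. By Lemma~\ref{key} we have $r(S)\le 30\tau/\beta$, so we may take $F=\cl(S)$.
\end{proof}

In our applications the four points will not be chosen independently on their line, and we allow for this by enlarging the set of permitted cross-ratios. Let $\Lambda_Q$ consist of $1$ together with the cross-ratios of all quadruples of distinct points in the subset $\bF_{\le Q}\cup\{0,1,\infty\}$ of the projective line. Then
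$$|\Lambda_Q\cup\{0\}|\le (2Q+3)^4\le Q^{12}.$$

\begin{lemma}\label{quadruples}
There is an absolute constant $c_1\ge 1$ with the following property. Let $Q\ge 2$, $\tau\ge 1$ and $\zeta>0$, and let $\mu$ be a probability measure on a simple $\bF$-represented matroid $M$ with at most $Q^\tau$ points. Let $\nu$ be a measure, with total mass at least $\zeta$, on the quadruples $(x_1,x_2,x_3,x_4)$ of distinct collinear points whose cross-ratio is not in $\Lambda_Q$. Suppose that, for all $i<j$ with $(i,j)\ne(3,4)$, the marginal of $\nu$ on $(x_i,x_j)$ is at most $\mu\times\mu$. Then $M$ has a flat $F$ with $r(F)\le c_1\tau/\zeta^{8}$ and $\mu(F)\ge\zeta^8/c_1$.
\end{lemma}

\begin{proof}
Let $\eta=\zeta/16$. Call a line $L$ \emph{tame} if it has a projective coordinate for which the points with coordinate outside $\bF_{\le Q}\cup\{0,1,\infty\}$ have measure at most $\eta\mu(L)$. Suppose that $L$ is tame, let $Z$ be this set of points, and let $y$ be a point of $L$ with greatest measure. Each quadruple on $L$ in the support of $\nu$ has an entry $x_i\in Z$. For each $i$ we can fix two indices $j\ne i$ with $\{i,j\}\ne\{3,4\}$, and for one of them $x_j\ne y$. So the quadruples on $L$ have mass at most
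$$8\eta\mu(L)\bigl(\mu(L)-\mu(y)\bigr)\le 8\eta\Bigl(\mu(L)^2-\sum_{x\in L}\mu(x)^2\Bigr).$$
Two distinct points lie on only one line, so the tame lines carry mass at most $8\eta=\zeta/2$ in total. Any line $L$ carries mass at most $\mu(L)^2$. Hence the sum of $\mu(L)^2$ over the lines that are not tame is at least $\zeta/2$.

Suppose that $L$ is not tame, and choose four points independently from $L$ with probabilities proportional to $\mu$. Any three distinct points can be given the coordinates $0$, $1$ and $\infty$. So the first three points are distinct with probability at least $\eta^2$, and then the fourth completes a $Q$-bad set with probability at least $\eta$. The $Q$-bad sets on $L$ therefore have total $\omega_\mu$-weight at least $\eta^3\mu(L)^2/24$. Now apply Lemma~\ref{weighted} with $\gamma=\eta^3\zeta/48$.
\end{proof}

\section{Proof of the Main Theorem}

We need two standard tools from additive combinatorics; see Tao and Vu~\cite{TV}. One is Ruzsa's triangle inequality, in the form $|X-X||Y|\le|X+Y|^2$. The other is the following.

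\begin{bsg}
There is an absolute constant $c_0\ge 1$ with the following property. Let $K\ge 2$, let $X$ and $Y$ be sets of at most $n$ vectors, and let $\Gamma\subseteq X\times Y$ with $|\Gamma|\ge n^2/K$. Then there are sets $X'\subseteq X$ and $Y'\subseteq Y$, each of size at least $n/K^{c_0}$, such that $|X'+\lambda Y'|\le K^{c_0}n$ for every scalar $\lambda$ for which $x+\lambda y$ takes at most $Kn$ values on $\Gamma$.
\end{bsg}

The theorem is usually stated for $\lambda=1$, but the same sets work for every $\lambda$. Indeed, \cite[Corollary 6.20]{TV} provides $X'$ and $Y'$, depending only on $\Gamma$, such that each $x\in X'$ is joined to each $y\in Y'$ by $n^2/K^{O(1)}$ paths of length three in $\Gamma$. These paths give distinct expressions for $x+\lambda y$ as an alternating sum of three values taken on $\Gamma$.

\begin{lemma}\label{cube}
There is an absolute constant $c_2\ge 1$ with the following property. Let $K\ge 2$, $m\ge 1$ and $n\ge K^{c_22^m}$, and let $X$, $Y$ and $Z$ be sets of at most $n$ vectors. If $x+y\in Z$ for at least $n^2/K$ pairs $(x,y)\in X\times Y$, then $X$ contains an $m$-cube.
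\end{lemma}

\begin{proof}
The two results above give $X_0\subseteq X$ with $|X_0|\ge n/K^{c_0}$ such that $N:=|X_0-X_0|\le K^{3c_0}n$. Let $\theta=|X_0|/(2N)\ge K^{-4c_0-1}$. Taking $c_2=5c_0+2$, we have $\theta^{2^m}N\ge 3^m$.

For $0\le i\le m$ we find an $i$-cube $C_i$ and a set $X_i\subseteq X_0$ such that $X_i+C_i\subseteq X_0$ and $|X_i|\ge 2\theta^{2^i}N$. Start with $C_0=\{0\}$. For $i<m$ we have $|C_i-C_i|\le 3^i\le|X_i|/2$, so at least $|X_i|^2/2$ ordered pairs from $X_i$ have their difference outside $C_i-C_i$. Some such difference $v$ occurs at least $|X_i|^2/(2N)$ times. Let $C_{i+1}=C_i\cup(C_i+v)$ and $X_{i+1}=X_i\cap(X_i-v)$. Finally, $X_m$ is non-empty, so $X$ contains a translate of $C_m$.
\end{proof}

Next we pass to a flat whose points are well spread. Nelson and Norin~\cite{NN} used the same doubling argument to bound the size of a matroid with no large independent flat.

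\begin{lemma}\label{spread}
Let $k\ge 2$ and $R,s\ge 1$ be integers. If $M$ is a simple matroid with $r(M)\ge k(R+ks)$ and no rank-$k$ independent flat, then $M$ has a non-empty flat $H$ such that each flat $F\subseteq H$ with rank at most $R$ satisfies $|F|\le 2^{-s}|H|$.
\end{lemma}

\begin{proof}
Let $D=R+ks$. For a flat $H$, let $\alpha(H)$ be the largest rank of an independent flat contained in $H$. Then $1\le\alpha(H)\le k-1$ when $H$ is non-empty. Start with $H=E(M)$ and, while possible, replace $H$ by a flat $H'\subseteq H$ with $r(H')\ge r(H)-D$ and $\alpha(H')<\alpha(H)$. After $k-1$ steps we would have $r(H)\ge D$ and $\alpha(H)=0$, so the process stops earlier, with $H$ non-empty.

Let $F\subseteq H$ be a flat with rank at most $D$. There is a flat in $H$ that is skew to $F$ and has rank $r(H)-r(F)$, and it contains an independent flat $J$ with rank $\alpha(H)$. For each $x\in F$, the independent set $J\cup\{x\}$ is not a flat, so it spans a further point $x'$. Since $J$ is a flat, $\cl(J\cup\{x'\})=\cl(J\cup\{x\})$, and by skewness this flat meets $F$ only in $x$. So the points $x'$ are distinct and lie outside $F$. Thus $\cl(F\cup J)$ has at least $2|F|$ points, and its rank is at most $r(F)+k$. Starting from a flat with rank at most $R$, we can repeat this $s$ times.
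\end{proof}

The absence of independent flats gives many linear relations, and the next lemma weights them evenly. If a tuple $z=(z_1,\ldots,z_{2k})$ of points has rank $2k-1$, then it satisfies a non-trivial relation $\sum_i\alpha_i(z)z_i=0$, which is unique up to scaling.

\begin{lemma}\label{relations}
Let $k\ge 2$, and let $M$ be a simple $\bF$-represented matroid on a set $E$ of $n\ge 1$ points. Suppose that $M$ has no rank-$k$ independent flat, and that each flat with rank at most $2k$ has at most $n/(8k^2)$ points. Then there is a non-negative weight function $\pi$ on $E^{2k}$, with total weight at least $n^{2k-1}/(2k^4)$, such that
\begin{itemize}
\item[(i)] each tuple $z$ with positive weight has rank $2k-1$, and has $\alpha_i(z)\ne 0$ for $1\le i\le 4$, and
\item[(ii)] for each $i$, the tuples $z$ with $\alpha_i(z)\ne 0$ that have prescribed entries outside position $i$ have total weight at most $1$.
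\end{itemize}
\end{lemma}

\begin{proof}
Let $u\in E^k$ and $y\in E$. If $u$ is independent and $y$ is a point of $\cl(u)$ that is not an entry of $u$, let $w(y,u)=1/(|\cl(u)|-k)$. Otherwise let $w(y,u)=0$. For each independent $u$ we have $\sum_y w(y,u)=1$, and there are at least $n^k/2$ such $u$. When $w(y,u)>0$, say that $y$ \emph{uses} $u_i$ if $u_i$ has a non-zero coefficient in the expansion of $y$. Since $M$ is simple, $y$ uses at least two entries. If $y$ and the entries $u_j$ with $j\ne i$ are fixed, then
\begin{equation}\label{exchange}
\sum_{u_i\,:\,y\text{ uses }u_i}w(y,u)\le 1,
\end{equation}
because the fixed points form a basis of $\cl(u)$, and $u_i$ is one of the other $|\cl(u)|-k$ points of this flat.

Give $z=(u,u')\in E^k\times E^k$ the weight $\sum_y w(y,u)w(y,u')$. By the Cauchy-Schwarz inequality the total weight is at least $n^{2k-1}/4$. Each tuple with positive weight has rank at most $2k-1$. To bound the weight of those with smaller rank, fix $y$, $u$, and an index $i$ such that $y$ is to use $u'_i$. There are at most $k\cdot n^{k-1}/(8k^2)$ choices of $(u'_j:j\ne i)$ that, together with $u$, have rank less than $2k-1$. Sum over $u'_i$ using~\eqref{exchange}, and then over $i$, $y$ and $u$. This shows that the tuples with smaller rank have weight at most $n^{2k-1}/8$. We discard them.

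For each remaining tuple, the relation is the difference of the two expansions of $y$. So (ii) follows by summing first over the free entry, using~\eqref{exchange}, and then over $y$. The relation has at least two non-zero coefficients in each half. Hence there are two positions in each half such that the tuples with non-zero coefficients in all four positions have weight at least $\binom k2^{-2}n^{2k-1}/8\ge n^{2k-1}/(2k^4)$. We keep only these tuples, and we permute the positions to obtain (i).
\end{proof}

We now combine these lemmas with the results of Section~2.

\begin{proof}[Proof of Theorem~\ref{main}]
Let
$$t=2k-1,\qquad \delta=\frac1{2k^4},\qquad \zeta=\frac{\delta^2}{32k^2},\qquad \tau=30c_2k2^m,$$
and let $R=\lceil c_1\tau/\zeta^8\rceil+4k$. Let $s$ be the least integer such that $s\ge\tau$ and $\eps:=2^{-s}\le\zeta^8/(4c_1)$. Then $k(R+ks)\le c\,2^mk^{82}$ for an absolute constant $c$.

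Let $M$ be a simple $\bF$-represented matroid with rank at least $c\,2^mk^{82}$ and no rank-$k$ independent flat. Replace $M$ by the flat given by Lemma~\ref{spread}. Now $M$ has a ground set $E$ of size $n\ge 2^s$, and each flat with rank at most $R$ has at most $\eps n$ points. Let $Q=n^{1/\tau}\ge 2$. Take $\pi$ from Lemma~\ref{relations}. We consider only tuples with positive weight, and we scale their relations so that $\alpha_4(z)=1$.

\begin{claim}
For each $i\ne 4$ there is a function $\rho_i:E^2\to\bF\del\{0\}$ such that the tuples $z$ with $\alpha_i(z)/\rho_i(z_i,z_4)\notin\Lambda_Q\cup\{0\}$ have total weight at most $\delta n^t/(4k)$.
\end{claim}

\begin{proof}[Proof of claim]
Call a pair $(z,z')$ a \emph{conflict} if $z_i=z'_i$, $z_4=z'_4$, both $\alpha_i(z)$ and $\alpha_i(z')$ are non-zero, and $\alpha_i(z)/\alpha_i(z')\notin\Lambda_Q$. Its weight is $\pi(z)\pi(z')$. Choose $l\in\{1,2\}\del\{i\}$. Fix the $2(t-2)$ entries of $z$ and $z'$ outside the positions $i$, $4$ and $l$, and let $D$ be the flat that they span. We show that the conflicts with these entries have weight at most $2\zeta n^2$.

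Such a conflict is determined by the quadruple $(z_4,z_i,z'_l,z_l)$. If we prescribe two entries of the quadruple, other than the last two, then the corresponding conflicts have weight at most $1$. This follows from two applications of Lemma~\ref{relations}(ii). If $z_4$ and $z_i$ are prescribed, we sum over $z_l$ and over $z'_l$. If $z_l$ and one of $z_4$ and $z_i$ are prescribed, we sum $\pi(z')$ over $z'_l$, and then we sum $\pi(z)$ over the remaining entry. The case of $z'_l$ is symmetric.

In particular, the conflicts in which $\{z_4,z_i\}$ does not have rank two in $M\con D$ have weight at most $2\eps n^2\le\zeta n^2$. Consider any other conflict. Modulo the span of $D$, the vectors $z'_l$ and $z_l$ are non-zero multiples of $z_4+\alpha_i(z')z_i$ and $z_4+\alpha_i(z)z_i$. So the quadruple gives four distinct collinear points of $\si(M\con D)$, with cross-ratio $\alpha_i(z)/\alpha_i(z')\notin\Lambda_Q$. Let $\nu$ be the measure on such quadruples given by the weights of the conflicts divided by $n^2$, and let $\mu$ be the image in $\si(M\con D)$ of the uniform probability measure on $E\del D$. By the previous paragraph, $\nu$ satisfies the condition on marginals in Lemma~\ref{quadruples}. If $\nu$ had mass at least $\zeta$, then that lemma would give a flat of $M$ with rank at most $R$ and with at least $4\eps|E\del D|>\eps n$ points. This is impossible, so the bound $2\zeta n^2$ holds.

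The total weight of all conflicts is therefore at most $2\zeta n^{2t-2}$. For $x,y\in E$, let $a_{xy}$ be the weight of the tuples with $z_i=x$, $z_4=y$ and $\alpha_i(z)\ne 0$, and let $b_{xy}$ be the weight of the conflicts among them. If $a_{xy}=0$, let $\rho_i(x,y)=1$. Otherwise, by averaging, one of these tuples $z'$ is in conflict with tuples of total weight at most $\min\{a_{xy},b_{xy}/a_{xy}\}\le\sqrt{b_{xy}}$, and we let $\rho_i(x,y)=\alpha_i(z')$. By the Cauchy-Schwarz inequality, $\sum_{x,y}\sqrt{b_{xy}}\le\sqrt{2\zeta}\,n^t=\delta n^t/(4k)$.
\end{proof}

By the claim, tuples with total weight at least $\delta n^t/2$ have $\alpha_i(z)/\rho_i(z_i,z_4)\in\Lambda_Q\cup\{0\}$ for every $i\ne 4$. By averaging, we can fix these $t$ ratios and the $t-2$ entries $z_4,\ldots,z_{2k}$ while keeping weight at least
$$\frac{\delta n^2}{2Q^{12t}}\ge\frac{n^2}{K},\qquad\text{where }K=Q^{30k}.$$
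For the tuples that remain, the vector $v=\sum_{i\ge 4}\alpha_i(z)z_i$ is constant. For $i\le 3$, the coefficient $\alpha_i(z)$ is a non-zero constant times $\rho_i(z_i,z_4)$, so it depends only on $z_i$. Thus there are maps $\sigma_1$, $\sigma_2$ and $\sigma_3$, each sending every point to a non-zero multiple of its vector, such that the remaining tuples satisfy
$$\sigma_1(z_1)+\sigma_2(z_2)=-v-\sigma_3(z_3).$$
By Lemma~\ref{relations}(ii), each pair $(z_1,z_2)$ accounts for weight at most $1$, so at least $n^2/K$ pairs occur. Since $n=Q^\tau=K^{c_22^m}$, Lemma~\ref{cube} gives an $m$-cube in $\sigma_1(E)$. Distinct vectors in $\sigma_1(E)$ represent distinct points, so $M$ has an $m$-cube.
\end{proof}

\section{Finding Affine and Projective Geometries}

To prove Theorem~\ref{bounded} we find a flat that is representable over a field of bounded order, and then we apply Theorem~\ref{gkn}. Ge~\cite{Ge} follows the same plan, but obtains the flat from a projective geometry minor. Here we show that almost every flat of a given rank will do. We use three more known results, from~\cite{HSW}, \cite{Ruzsa} and~\cite{FK} respectively.

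\begin{hsw}
If $B$ is a uniformly random basis of a matroid, and $x$ and $y$ are distinct elements, then $\Pr(x,y\in B)\le 2\Pr(x\in B)\Pr(y\in B)$.
\end{hsw}

\begin{ruzsa}
For each prime $p$ and each $K\ge 1$ there is a number $K'$ such that, if $Z$ is a finite non-empty subset of an abelian group of exponent $p$ and $|Z-Z|\le K|Z|$, then $Z$ generates a subgroup of order at most $K'|Z|$.
\end{ruzsa}

\begin{dhj}
For each prime power $q$ and each $\eps>0$, every subset with density at least $\eps$ in a sufficiently large finite vector space over $\GF(q)$ contains an affine line.
\end{dhj}

We may assume throughout that $f$ is non-decreasing and that $f(2)\ge 2$. A \emph{cross-ratio of a flat} $H$ of $M$ is the cross-ratio of four distinct collinear points in a contraction of $M|H$. By contracting further, we can take this contraction to have rank two. None of the constants below depends on $\bF$.

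\begin{lemma}\label{tight}
For all $f$, $j\ge 2$ and $\eps>0$ there are integers $Q$ and $n_0$ such that, if $M$ is a simple $f$-bounded $\bF$-represented matroid with $n\ge n_0$ points, then at most $\eps n^j$ rank-$j$ flats of $M$ have a cross-ratio outside $\Lambda_Q$.
\end{lemma}

\begin{proof}
Each such flat corresponds to a line of $\si(M\con C)$ with the same property, for some independent set $C$ of size $j-2$. There are at most $n^{j-2}$ choices of $C$. The matroid $\si(M\con C)$ has between $n/f(j)-1$ and $n$ points, and it is bounded by the function $i\mapsto f(i+j-2)$. So it suffices to consider $j=2$.

Let $\zeta=\eps/(4f(2)^2)$, choose an integer $h>\max\{2,c_1^2/\zeta^{16}\}$, and let $Q=f(h)$. Call a line \emph{exceptional} if it has a cross-ratio outside $\Lambda_Q$, and suppose that there are more than $\eps n^2$ such lines. At most $hf(h)n^{h-1}$ of the $h$-tuples of points are dependent. So, for large $n$, the first two entries of a uniformly random independent $h$-tuple span an exceptional line with probability at least $\eps$. Conditioning on the closure of the tuple, we obtain a rank-$h$ flat $H$ such that the same holds for a uniformly random ordered basis $(b_1,\ldots,b_h)$ of $M|H$.

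Let $\mu$ be the distribution of $b_1$. By symmetry, $\mu(F)\le r(F)/h$ for each flat $F\subseteq H$. For a line $L\subseteq H$ and distinct $x,y\in L$, the probability $p_L$ that $(b_1,b_2)=(x,y)$ depends only on $L$. By the Huh-Schr\"oter-Wang Inequality,
$$p_L\le\frac{2h^2\mu(x)\mu(y)}{h(h-1)}\le 4\mu(x)\mu(y).$$
On each exceptional line $L\subseteq H$, choose one quadruple with cross-ratio outside $\Lambda_Q$, and give it mass $p_L/4$. The total mass is at least $\zeta$. Since $|H|\le Q$, Lemma~\ref{quadruples} with $\tau=1$ gives a flat $F\subseteq H$ such that $\zeta^8/c_1\le\mu(F)\le r(F)/h\le c_1/(h\zeta^8)$. This contradicts the choice of $h$.
\end{proof}

In Lemma~\ref{tight} the number $Q$ depends on $j$, whereas Theorem~\ref{gkn} needs the rank to be large in terms of the field. We will remove this dependence using the bound on the lengths of lines.

Let $\bK$ be a subfield of $\bF$. A \emph{$\bK$-form} of a flat $H$ is a set $W$ that is the $\bK$-span of a basis of the $\bF$-span of $H$, and that contains a non-zero multiple of each point of $H$. Note that $W$ meets the span of each flat $H'\subseteq H$ in a $\bK$-form of $H'$. The following facts are standard; see~\cite{PvZ} for a general treatment.

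\begin{lemma}\label{forms}
If all cross-ratios of a flat $H$ lie in $\bK$, then $H$ has a $\bK$-form. If $H$ is connected, then any two $\bK$-forms of $H$ are scalar multiples of each other, and they are equal if they share a non-zero vector.
\end{lemma}

\begin{proof}
Write the representation of $M|H$ as $[I\,|\,A]$, and let $G$ be the bipartite graph of the non-zero entries of $A$. Scale rows and columns so that the entries on a maximal spanning forest of $G$ are $1$. The alternating product of the entries around an induced cycle of $G$ is, up to sign, either $1$ or a cross-ratio of $H$. For a cycle of length four this is immediate. A longer induced cycle can be shortened by pivoting on one of its entries, which preserves the product up to sign. Since the induced cycles generate the integral cycle space of $G$, all entries of $A$ lie in $\bK$.

Any two $\bK$-forms are spanned by two scalings of the same basis of $M|H$. For two basis elements in a common fundamental circuit, the factors relating these scalings have their ratio in $\bK$. So, if $H$ is connected, the forms are $W$ and $\kappa W$ for some scalar $\kappa$. If they share a non-zero vector, then $\kappa\in\bK$.
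\end{proof}

\begin{lemma}\label{longline}
For all $f$, $j\ge 2$ and $\eps>0$, and each prime power $q>f(2)$, there is an integer $n_0$ such that, if $M$ is a simple $f$-bounded $\bF$-represented matroid with $n\ge n_0$ points and $\lambda\in\bF$ generates a subfield of order $q$, then $\lambda$ is a cross-ratio of at most $\eps n^j$ rank-$j$ flats of $M$.
\end{lemma}

\begin{proof}
Suppose otherwise, with $n$ large. All implicit constants depend only on $f$, $j$, $\eps$ and $q$. A cross-ratio of a flat is a cross-ratio of one of its components, and a rank-$i$ flat lies in at most $n^{j-i}$ rank-$j$ flats. So, for some $i$ with $2\le i\le j$, there are $\Omega(n^i)$ connected rank-$i$ flats having $\lambda$ as a cross-ratio. If $i=2$, then by convexity $\Omega(n^3)$ pairs of these lines intersect, and these pairs span $\Omega(n^3)$ connected planes. After changing $j$ and $\eps$, we may therefore assume that $j\ge 3$ and that $\lambda$ is a cross-ratio of at least $\eps n^j$ connected rank-$j$ flats.

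For each such flat $H$, choose an independent set $C\subseteq H$ of size $j-2$, and a quadruple of points of $H$ with cross-ratio $\lambda$ in $M\con C$. We regard the quadruple as an edge of a hypergraph $G_C$. Any two vertices of the edge, together with $C$, span $H$, so they lie in no other edge of $G_C$. Call $C$ \emph{popular} if $G_C$ has at least $\eps n^2/2$ edges. There are at least $\eps n^{j-2}/2$ popular sets. For each of them, repeatedly delete vertices of $G_C$ with degree less than $\eps n/4$. At least $\eps n^2/4$ edges remain. Each remaining vertex has at least $\eps n/4$ neighbours, and so at least $\eps^2n^2/64$ edges contain a neighbour of it.

Choose $h\ge 1$ with $4(1-\eps^2/64)^h\le 1/4$. Pick a popular set $C$ uniformly at random, and then pick edges $e_1,\ldots,e_h,e$ of $G_C$ uniformly and independently. Let
$$H_0=\cl(C\cup e_1\cup\cdots\cup e_h)\qquad\text{and}\qquad H_1=\cl(H_0\cup e).$$
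The flat $H_0$ is connected, since it is spanned by connected flats that all contain the non-empty set $C$. For the same reason, $\cl(H_0\cup\{x\})$ is connected whenever $x$ has a neighbour in $H_0$. With probability at least $3/4$, every vertex of $e$ has such a neighbour.

With probability $1-O(1/n)$ the flat $H_1$ has rank $j+2h$, and any given flat of this rank is equal to $H_1$ with probability $O(n^{-j-2h})$. So, by Lemma~\ref{tight}, there is a number $Q=O(1)$ with $Q\ge q$ such that, with probability at least $3/4$, the flat $H_1$ has rank $j+2h$ and has all of its cross-ratios in $\Lambda_Q$. Let $\bK$ be the subfield generated by $\bF_{\le Q}$. Then $|\bK|=O(1)$ and $\Lambda_Q\cup\{\lambda\}\subseteq\bK$. We can now fix $C,e_1,\ldots,e_h$ such that, for at least half of the edges $e$ of $G_C$,
\begin{itemize}
\item[(a)] $H_1$ has rank $r(H_0)+2$ and has a $\bK$-form, and
\item[(b)] $\cl(H_0\cup\{x\})$ is connected for each vertex $x$ of $e$.
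\end{itemize}

In particular, $H_0$ has a $\bK$-form $W_0$, which we fix. Consider a point $x\notin H_0$ for which $\cl(H_0\cup\{x\})$ is connected. By Lemma~\ref{forms}, this flat has at most one $\bK$-form containing $W_0$. Let $X$ be the set of all vectors that represent such a point $x$ and lie in the corresponding form. Each point has fewer than $|\bK|$ representatives in $X$, so $|X+W_0|=O(n)$.

Suppose that $e$ satisfies (a) and (b). By Lemma~\ref{forms}, we can scale a $\bK$-form $W$ of $H_1$ so that it meets the span of $H_0$ in $W_0$. The vectors in $W$ that represent vertices of $e$ then lie in $X$. Since $e$ has cross-ratio $\lambda$ in $M\con H_0$, we can choose these vectors to be
$$a,\qquad b,\qquad a+b+w,\qquad a+\lambda b+w',$$
where $w,w'\in W_0$. Hence there are $\Omega(n^2)$ pairs $(a,b)\in X^2$ for which both $a+b$ and $a+\lambda b$ lie in $X+W_0$.

The Balog-Szemer\'edi-Gowers Theorem gives sets $X',Y'\subseteq X$ of size $\Omega(n)$ such that $Z=Y'\cup\lambda Y'$ satisfies $|X'+Z|=O(n)$. By the triangle inequality, $|Z-Z|=O(n)$. Let $U_0$ be the additive group generated by $Y'$, and let $U_i=U_0+\lambda U_0+\cdots+\lambda^iU_0$. Ruzsa's Theorem gives $|U_1|=O(n)$, so $[U_1:U_0]=O(1)$. For each $i\ge 1$,
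$$[U_i:U_{i-1}]\le[\lambda^iU_0:\lambda^iU_0\cap\lambda^{i-1}U_0]=[U_1:U_0].$$
So $|U_q|=O(n)$. Moreover, $U_q$ is closed under multiplication by $\lambda$, and is therefore a vector space over $\GF(q)$. Now $Y'\subseteq U_q$ contains $\Omega(n)$ vectors that represent distinct points of $M$. By the Geometric Density Hales-Jewett Theorem, $q$ of them form an affine line over $\GF(q)$. These represent $q>f(2)$ collinear points of $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Let $M$ be represented over $\bF$ and have $n$ points. Since $n\ge r(M)$, we may assume that $n$ is large. Let $\bK$ be the subfield generated by $\bF_{\le f(2)}$ if this set is non-empty, and let $\bK=\GF(2)$ otherwise. The order of $\bK$ is bounded in terms of $f(2)$. So there is an integer $j\ge 2$, depending only on $f(2)$ and $k$, such that Theorem~\ref{gkn} applies to all simple $\bK$-representable matroids with rank $j$.

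At least half of the $j$-tuples of points are independent, so $M$ has at least $3\eps n^j$ rank-$j$ flats, where $\eps=1/(6f(j)^j)$. By Lemma~\ref{tight}, there is an integer $Q$, depending only on $f$ and $j$, such that at most $\eps n^j$ of them have a cross-ratio outside $\Lambda_Q$. The set $\Lambda_Q\del\{1\}$ has at most $Q^{12}$ elements, and each of them generates a finite field whose order is bounded in terms of $Q$. So, by Lemma~\ref{longline} applied with $\eps/Q^{12}$, at most $\eps n^j$ rank-$j$ flats have a cross-ratio in $\Lambda_Q\del\bF_{\le f(2)}$.

Hence some rank-$j$ flat $H$ has all of its cross-ratios in $\bF_{\le f(2)}$. If this set is non-empty, then $M|H$ is $\bK$-representable by Lemma~\ref{forms}. If it is empty, then $M|H$ has no $U_{2,4}$-minor, and so it is binary by Tutte's characterization of binary matroids. In either case Theorem~\ref{gkn} gives the required flat of $M|H$, and this is also a flat of $M$.
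\end{proof}

\end{document}
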